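\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\Hc}{\mathscr H}
\newcommand{\Lc}{\mathscr L}
\newcommand{\M}{\mathscr M}
\newcommand{\Nc}{\mathscr N}
\newcommand{\OO}{\mathscr O}
\newcommand{\V}{\mathscr V}
\newcommand{\R}{\mathbf R}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\partial}
\newcommand{\nut}{\widetilde\nu}
\newcommand{\delt}{\widetilde\delta}
\newcommand{\Bb}{\overline B}
\newcommand{\Pt}{\widetilde P}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\bigskip\noindent}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

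\centerline{\large Length of $\D_Xf^{-\al}$ for Arbitrary Hypersurface Singularities}
\bigskip

{\narrower\small\noindent
{\bf Abstract.} Let $f$ be a nonzero convergent power series vanishing at $0$, with no assumption on its singular locus. For $\al\in\Q$ we prove that $\D_{X,0}f^{-\al}$ has length $\nut_{f,\al}+r_f\delt_\al+1$. M.~Saito proved this for isolated singularities, where $\nut_{f,\al}$ is the dimension of a space obtained from the saturated Brieskorn lattice. In general we twist the lattice by an irrational power of the equation of a quadric, and $\nut_{f,\al}$ is the length of the corresponding space under the monodromy obtained by moving the quadric. If the critical locus is a curve, the formula becomes a sum of dimensions. If moreover $f$ is weighted homogeneous, the twist can be removed. This extends the formula of Bitoun and Schedler to cones over projective hypersurfaces with weighted homogeneous isolated singularities. An example shows that the twist cannot be removed in general.\par}

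\sect{Introduction}
Let $f$ be a nonzero holomorphic germ on $(X,0)=(\C^n,0)$, with $n\ge2$ and $f(0)=0$. Let $r_f$ be the number of irreducible components of the germ $Z:=f^{-1}(0)$. For $\al\in\Q$, put $\delt_\al=1$ if $\al$ is a positive integer and $\delt_\al=0$ otherwise. We study the length $\ell(\D_{X,0}f^{-\al})$ over $\D_{X,0}$.

For weighted homogeneous isolated singularities, T.~Bitoun and T.~Schedler \cite{BS} computed it from the spectrum. M.~Musta\c t\u a and S.~Olano \cite{MO} showed that their answer for $\al=1$ is only a lower bound for other isolated singularities. The isolated case was settled by M.~Saito \cite[Thm.\,1]{Sa22}; see also \cite{Bi} for integral $\al$. Let $\widetilde\Hc''_f$ be the saturation of the Brieskorn lattice in the Gauss-Manin system $\G_f$. With $\G_f^{(\al)}:={\rm Gr}_V^\al\G_f$ and $N:=\dd_tt-\al$, put
$$E_{f,\al}:={\rm Im}\bigl({\rm Gr}_V^\al\widetilde\Hc''_f\to\G_f^{(\al)}/N\G_f^{(\al)}\bigr).\leqno(1)$$
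Saito's theorem states that, {\it if $f$ has an isolated singularity,}
$$\ell(\D_{X,0}f^{-\al})=\dim E_{f,\al}+r_f\delt_\al+1.\leqno(2)$$

For general $f$, the quotients $\D_Xf^{-\al}/\D_Xf^{-\al+1}$ are described by nearby cycle $\D$-modules in \cite{Sa21}, and the weight level of $f^{-\al}$ is determined in \cite{LY}. We know of no length formula, and there are two obstacles to one. Composition factors may have any support and may involve local systems of higher rank. Also, factors supported at $0$ may be invisible in the top cohomology of the Milnor fiber. A twist of the Brieskorn lattice overcomes both.

Fix a general quadratic form $q$, an irrational number $\gamma$, and a small closed ball $\Bb$ centered at $0$. For $y=(a,u)$ in a much smaller ball $Y\subset\C^n\times\C$ centered at $0$, put
$$g_y(x):=q(x-a)-u,\qquad Q_y:=g_y^{-1}(0).$$
For $y$ outside a hypersurface $\Delta\subset Y$, the quadric $Q_y$ is smooth and transversal to a Whitney stratification of $Z$; the precise choices are made in 1.1, 1.2 and 2.2. Fix such a $y$, and set $\pi:=\pi_1(Y\setminus\Delta,y)$. Let $\Lc_y$ be the local system of horizontal sections of $\OO g_y^\gamma$ on $X\setminus Q_y$, extended by zero. With $F_t:=\Bb\cap f^{-1}(t)$, the twisted vanishing cohomology groups
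$${\rm Coker}\bigl(H^{n-1}(F_0,\Lc_y)\to H^{n-1}(F_t,\Lc_y)\bigr)\qquad(0<|t|\ll1)\leqno(3)$$
form a flat bundle on a punctured disk. Each holomorphic section $\xi$ has a Laurent expansion $\sum_\beta\xi_\beta$. Here $\xi_\beta$ lies in the finite-dimensional space $\G_{f,y}^{(\beta)}$ of sections killed by a power of $\dd_tt-\beta$. The group $\pi$ acts on these spaces by moving $y$.

The {\it twisted Brieskorn module} $\Hc''_{f,y}$ consists of the sections $[\omega/df]$ with $\omega\in\Gamma(F_0,\Omega_X^n[g_y^{-1}]g_y^\gamma)$. Let $\widetilde\Hc''^{(\al)}_{f,y}$ be the space of $\al$-components of elements of its saturation $\sum_j(\dd_tt)^j\Hc''_{f,y}$. As in (1), put
$$E_{f,y,\al}:={\rm Im}\bigl(\widetilde\Hc''^{(\al)}_{f,y}\to\G_{f,y}^{(\al)}/N\G_{f,y}^{(\al)}\bigr).\leqno(4)$$
Equivalently, this is the space of the $[\omega/df]_\al$ modulo the image of $N$.

\hd{Theorem 1.} {\it For every $f$ and every $\al\in\Q$, the space $E_{f,y,\al}$ is stable under $\pi$. If $\nut_{f,\al}$ denotes its length as a representation of $\pi$, then
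$$\ell(\D_{X,0}f^{-\al})=\nut_{f,\al}+r_f\delt_\al+1.\leqno(5)$$
If $f$ has an isolated singularity, then $\pi$ acts by scalars and $\nut_{f,\al}=\dim E_{f,\al}$.}
\medskip

Thus (5) contains (2), and $f$ need not even be reduced. The main step is the following statement on germs of perverse sheaves.

\hd{Theorem 2.} {\it Let $K$ be a perverse sheaf on $(X,0)$, and choose $q,\gamma$ for $K$ as in {\rm1.1}. Then
$$P\mapsto\Phi(P):=H^0(\Bb,P\otimes\Lc_y)$$
is an exact functor from subquotients of $K$ to finite-dimensional representations of $\pi$. For each $P$, it induces a bijection between the subobjects of the germ $P$ and the subrepresentations of $\Phi(P)$. In particular it preserves lengths.}
\medskip

The functor $\Phi$ is a local analytic relative of Brylinski's Radon transform \cite{Br} and Katz's middle convolution \cite{Ka}, which preserve simplicity (with known exceptions) in the global algebraic setting; see also \cite{GMV}. The choice of $q$ is modelled on the generic position of Kashiwara and Kawai \cite{KK}. The passage from $\D_Xf^{-\al}$ to the forms $f^{-\al}\omega$ by integration by parts follows \cite{Bi} and \cite[\S4]{Sa22}.

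We do not reduce $\nut_{f,\al}$ to dimensions of vector spaces for arbitrary $f$, but we can do so when the critical locus is a curve. Assume $n\ge3$, and let $C_i$ be its branches. Along $C_i\setminus\{0\}$, the restrictions $h_z$ of $f$ to a holomorphic family of transversal slices have isolated singularities, and the $\G_{h_z}^{(\al)}/N\G_{h_z}^{(\al)}$ form a local system. Let $\nut^{(i)}_{f,\al}$ be the rank of the smallest local subsystem containing all the $E_{h_z,\al}$. Take $y$ on the $u$-axis, and let $T\in\pi$ be the loop around $0$ in that axis. Let $\chi$ be the character of $\pi$ on the stalk $\Lc_{y,0}$. Let $\nut^{\,0}_{f,\al}$ be the dimension of the generalized $\chi(T)$-eigenspace of $T$ on $E_{f,y,\al}$.

\hd{Theorem 3.} {\it Assume that $n\ge3$ and that the critical locus of $f$ has dimension at most one.

{\rm(i)} We have
$$\ell(\D_{X,0}f^{-\al})=\nut^{\,0}_{f,\al}+\textstyle\sum_i\nut^{(i)}_{f,\al}+r_f\delt_\al+1.\leqno(6)$$
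The terms count the composition factors whose support is $\{0\}$, $C_i$, a component of $Z$, and $X$.

{\rm(ii)} Assume that $f$ is weighted homogeneous of degree $1$ with positive weights, and let $h_i$ be a transversal slice along $C_i$. Then $\nut^{(i)}_{f,\al}=\dim E_{h_i,\al}$. Moreover $\nut^{\,0}_{f,\al}$ is the dimension of the space of classes $[\omega/df]\in H^{n-1}(f^{-1}(1),\C)$, where $\omega$ is a polynomial $n$-form of weighted degree $\al$.}
\medskip

For homogeneous $f$, let $\Omega^\bullet$ be the complex of polynomial forms, graded by $\deg x_i=\deg dx_i=1$. Put
$$M^{(2)}:=\Omega^n\big/\bigl(df\wedge\Omega^{n-1}+d\,{\rm Ker}(df\wedge:\Omega^{n-1}\to\Omega^n)\bigr).$$

\hd{Corollary 1.} {\it Let $f$ be homogeneous of degree $d\ge3$ in $n\ge3$ variables, and not a polynomial in fewer linear forms. Assume that its projective hypersurface has only weighted homogeneous isolated singularities $h_i$, and let $n_{h_i,\al}$ be their spectral multiplicities. Then}
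$$\ell(\D_{X,0}f^{-\al}/\D_{X,0}f^{-\al+1})=\dim M^{(2)}_{d\al}+\textstyle\sum_in_{h_i,\al}+r_f\delta_{\al,1}.$$

This applies, for instance, to every essential reduced central arrangement in $\C^3$. For a smooth projective hypersurface it is the formula of \cite{BS}.

One might hope that, as in Theorem 3(ii), the length is always determined by the topology together with the untwisted spaces (1) for $f$ and its slices. This is false.

\hd{Theorem 4.} {\it There are topologically right equivalent germs $f,f'$ in five variables, with critical locus a line $C$, and a number $\al\in\Q$ with the following properties.

{\rm(a)} The two hypersurfaces are analytically isomorphic at each point of $C\setminus\{0\}$.

{\rm(b)} The monodromy on $H^4$ of their Milnor fibers at $0$ does not have the eigenvalue $e^{-2\pi i\al}$.

{\rm(c)} We have $\ell(\D_{X,0}f^{-\al})=3$ and $\ell(\D_{X,0}f'^{-\al})=2$.}
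\medskip

Section 1 constructs the integral transform underlying $\Phi$. Section 2 proves Theorems 1--3 and Corollary 1. Section 3 contains examples, including the proof of Theorem 4.

\sect{1. Preliminaries}
In this section we fix the auxiliary data and study an integral transform. The functors $\DR$, $\psi$, $\varphi$ are normalized to take perverse values. We write $\MS$ for the micro-support and $\mathbf D$ for Verdier duality.

\hd{1.1. Choice of $q$ and $\gamma$.} Let $K$ be a perverse sheaf near $0$. Choose a complex analytic $\mu$-stratification (in particular a Whitney stratification) of an open ball $X$, such that $K$ is constructible and $\{0\}$ is a stratum. After shrinking $X$, it is topologically a cone with finitely many strata $S$, all connected. Put $\Lambda:=\bigcup_ST^*_SX$.

Subquotients of $K$ have micro-support in $\Lambda$, so they are constructible for the same stratification \cite[Prop.\,8.4.1]{KS}. By the conic structure, subobjects of the germ of $K$ extend uniquely to $X$. If $K=\DR(\M)$ with $\M$ regular holonomic, they correspond to the $\D_{X,0}$-submodules of $\M_0$.

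We impose three conditions.
\begin{itemize}
\item[(A)] $dq(x)\notin\Lambda$ for $x\ne0$ near $0$.
\item[(B)] $q$ is nondegenerate on $T_xS$ for $x$ in a dense subset of each $S$.
\item[(C)] $\gamma\notin\Z$, and $e^{\pm2\pi i\gamma}$ are not eigenvalues of the monodromy of $\psi_qK$.
\end{itemize}
Conditions (A) and (B) hold for almost all $q$. For (A), the map $(x,q)\mapsto dq(x)\in T^*X$ is a submersion where $x\ne0$. So the inverse image of $\Lambda$ there has the same dimension as the space of quadratic forms. By Sard's theorem, the analytic set $\{x:dq(x)\in\Lambda\}$ is countable, hence discrete, for almost all $q$. For (B) it suffices to impose nondegeneracy at one point of each $S$.

Choose $\Bb\subset X$ so that (A) holds on $\Bb\setminus\{0\}$, and so that all spheres in $\Bb$ centered at $0$ are transversal to the $S$ and to the $S\cap Q_0$. Let $B$ be its interior. For every subquotient $P$ of $K$ we have
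$$\R\Gamma(\Bb,P\otimes\Lc_0)=0,\qquad\R\Gamma(\dd B,P\otimes\Lc_0)=0.\leqno(1.1.1)$$
Indeed, the first complex is the stalk of $P\otimes\Lc_0$ at $0\in Q_0$. Away from $0$, the quadric $Q_0$ is transversal to the strata and $\gamma\notin\Z$, so $P\otimes\Lc_0$ is the full direct image of its restriction to $X\setminus Q_0$. Hence the second complex is $\R\Gamma(B\setminus Q_0,P\otimes\Lc_0)$. This vanishes by the Wang sequence for $q$, condition (C), and the exactness of $\psi_q$. The same holds for $(\mathbf DP,-\gamma)$ in place of $(P,\gamma)$.

\hd{1.2. The discriminant.} If $Y$ is small enough, we have the following property.
\begin{itemize}
\item[(NC)] Let $x\in\dd B$, $y\in Y$, $\xi\in\Lambda_x$, and $\tau\in\C$ with $\tau g_y(x)=0$. Let $\eta$ be conormal to $\dd B$ at $x$. If $\xi+\tau\,dg_y(x)+\eta=0$, then $\xi$, $\tau$ and $\eta$ vanish.
\end{itemize}
For $y=0$ this follows from the choice of $\Bb$ and from (A). By compactness it is an open condition on $y$.

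Write $q'(z)$ for the differential of $q$ at $z$, so that $q'$ is a linear isomorphism. By (A), the set $\{(x,a):x\in\Bb,\ q'(x-a)\in\Lambda_x\}$ is analytic and finite over a neighborhood of $a=0$, with the single point $x=0$ over $a=0$. Let $\Delta$ be its image under $(x,a)\mapsto(a,q(x-a))$. This hypersurface meets the $u$-axis only at $0$. For $y\notin\Delta$, the quadric $Q_y$ is smooth and transversal to the strata in $\Bb$. We take $Y$ so small that $\pi$ is the local fundamental group of the complement of $\Delta$.

Let $\Lambda'_S\subset T^*Y$ consist of the covectors
$$\tau(du+\xi\,da)\ \text{ at }\ (a,q(x-a)),\qquad(x,\xi)\in\overline{T^*_SB},\ \ \xi=q'(x-a),\ \ \tau\in\C.\leqno(1.2.1)$$
For $\tau\ne0$ the covector determines $(x,\xi,\tau)$. Since $du+\xi\,da=\xi\,dx$ on this set, $\Lambda'_S$ is a conic analytic Lagrangian. It lies over $\Delta$ and is irreducible as a germ over $0$. Note that every nonzero covector in $\Lambda'_S$ has nonzero $du$-component.

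\hd{1.3. The transform.} Put $g(x,y):=g_y(x)$, and let $\Lc$ be the sheaf on $X\times Y$ defined by $g^\gamma$ in the same way as $\Lc_y$. Let $p:X\times Y\to Y$ be the projection. For a subquotient $P$ of $K$, put
$$\Pt:=(P\boxtimes\C_Y)\otimes\Lc[n+1],\qquad R(P):=\R p_*(\Pt\otimes\C_{\Bb\times Y}).$$
By proper base change, $R(P)_y=\R\Gamma(\Bb,P\otimes\Lc_y)[n+1]$.

We use the functor $\varphi:=\R\Gamma_{\{{\rm Re}\,u\ge0\}}(\cdot)|_{u=0}$. On complex constructible complexes it is the vanishing cycle functor $\varphi_u$ \cite[Exercise VIII.13]{KS}, so it is exact on perverse sheaves. We identify $\{u=0\}\subset Y$ with a neighborhood of $0$ in $X$.

\hd{Proposition 1.3.} {\it {\rm(a)} $R(P)$ is perverse, and $\MS(R(P))\subset T^*_YY\cup\bigcup_S\Lambda'_S$. Hence $R$ is exact, and $R(P)[-n-1]$ restricts on $Y\setminus\Delta$ to a local system with fiber $\Phi(P)$.

{\rm(b)} The stalks of $R(P)$ and $\mathbf DR(P)$ at $0$ vanish.

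{\rm(c)} There is a functorial isomorphism $\varphi R(P)\cong P$ near $0$.}

\medskip\noindent{\it Proof.} In the coordinates $(x,a,g)$, the complex $\Pt$ is the exterior product of $P$, a shifted constant sheaf, and a shifted Kummer sheaf with nontrivial monodromy. So it is perverse, its dual is the same construction for $(\mathbf DP,-\gamma)$, and
$$\MS(\Pt)\subset\{\xi\,dx+\tau\,dg:\ \xi\in\Lambda_x,\ \tau g=0\}.$$
By (NC), $\dd B\times Y$ is noncharacteristic for $\Pt$. We apply \cite[Prop.\,5.4.14]{KS}. It shows that $\Pt\otimes\C_{\Bb\times Y}=\R\Gamma_{B\times Y}\Pt$. It also shows that, over $\dd B\times Y$, the micro-supports of $\Pt\otimes\C_{\Bb\times Y}$ and $\Pt\otimes\C_{\dd B\times Y}$ lie in $\MS(\Pt)+T^*_{\dd B\times Y}(X\times Y)$. By (NC) again, a covector in this sum with zero $dx$-component is zero.

A covector in the micro-support of a proper direct image pulls back to a covector in the micro-support upstairs \cite[Prop.\,5.4.4]{KS}. This gives the inclusion in (a). It also shows that $\R p_*(\Pt\otimes\C_{\dd B\times Y})$ is locally constant, hence zero by (1.1.1). Therefore
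$$R(P)=\R p_*(\Pt|_{B\times Y})=\R p_!(\Pt|_{B\times Y}).\leqno(1.3.1)$$
The complex $R(P)$ is real constructible with micro-support in a complex analytic Lagrangian, so it is complex constructible \cite[Thm.\,8.5.5]{KS}. Since $B$ is Stein, the first direct image in (1.3.1) lies in ${}^pD^{\le0}$ and the second in ${}^pD^{\ge0}$ \cite[\S10.3]{KS}. This proves (a).

By (1.3.1), $\mathbf DR(P)$ is the transform of $\mathbf DP$ with exponent $-\gamma$. So (b) follows from (1.1.1).

For (c), note that $\varphi$ commutes with proper direct images. The complex $\varphi(\Pt\otimes\C_{\Bb\times Y})$ vanishes over $\dd B$, because $d\,{\rm Re}\,u$ is not in the micro-support there. Over $B$, use the coordinates $(x,z,u)$ with $z=x-a$. Then $\Pt=P\boxtimes\Lc'$, where $\Lc'$ is the perverse sheaf defined by $(q(z)-u)^\gamma$. Hence $\varphi\Pt=P\boxtimes\varphi\Lc'$.

The characteristic cycle of $\Lc'$ is the sum of the zero section and the conormal bundle of $\{u=q(z)\}$. It meets the graph of $du$ only at the origin, with multiplicity one, since $q$ is nondegenerate. So $\varphi\Lc'$ is one-dimensional and supported at $z=0$. Thus $\varphi\Pt$ is $P$ placed on $\{x=a,\ u=0\}$, and (c) follows. \qed

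\hd{1.4. Twisted de Rham classes.} Let $y\notin\Delta$. Let $W$ be $\Bb$ or its intersection with a closed analytic subset of $X$. Then $W$ has a basis of Stein neighborhoods, so Artin vanishing \cite[Thm.\,10.3.8]{KS} gives
$$H^k(W,P\otimes\Lc_y)=0\qquad(k>0,\ P\in{}^pD^{\le0}).\leqno(1.4.1)$$

\hd{Lemma 1.4.} {\it Let $\M=\D_Xm$ be regular holonomic, with $\DR(\M)$ constructible for our stratification. Then $H^0(W,\DR(\M)\otimes\Lc_y)$ is spanned by the classes of $m\omega$ with $\omega\in\Gamma(W,\Omega^n_X[g_y^{-1}]g_y^\gamma)$.}

\medskip\noindent{\it Proof.} By regularity and the transversality of $Q_y$, we have $\DR(\M)\otimes\Lc_y=\DR(\M[g_y^{-1}]g_y^\gamma)$ near $\Bb$. The terms of this complex are unions of coherent $\OO_X$-modules, and $W$ is compact. By Cartan's Theorem B, the group is therefore the space of top-degree sections over $W$ modulo exact ones, and each such section is a finite sum $\sum_\nu(\dd^\nu m)\omega_\nu$. Now integrate by parts. \qed

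\sect{2. Proof of the main theorems}
In this section we show that $R$ preserves the lattice of subobjects, and then apply this to $\D_Xf^{-\al}$.

\hd{2.1. Proof of Theorem 2.} Exactness is Proposition 1.3(a). Let $\F$ be a nonzero subquotient of the germ of $R(P)$ at $0$. Its micro-support is contained in that of $R(P)$. We prove three properties of $\F$.

\smallskip\noindent{\it Step 1: the stalk $\F_0$ vanishes.} The $u$-axis is noncharacteristic by 1.2. So restriction to it, shifted by $-n$, is exact and commutes with duality. By Proposition 1.3(b), the restriction of $R(P)$ is a perverse sheaf on a disk with zero stalk and costalk at $0$. These are exactly the shifted extensions by zero of local systems whose monodromy has no eigenvalue $1$. This class is closed under subquotients, so $\F_0=0$.

\smallskip\noindent{\it Step 2: $\F$ is not supported in $\Delta$.} Suppose that it is. Then the projection $(a,u)\mapsto a$ is finite on its support, with a single point over $0$. Nonzero covectors in $\MS(\F)$ have nonzero $du$-component. So the direct image of $\F$ has micro-support in the zero section, and is locally constant. Its stalk at $0$ is $\F_0=0$. By finiteness $\F=0$, a contradiction.

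\smallskip\noindent{\it Step 3: the germ $\varphi\F$ is nonzero} (compare \cite{Ma02}). By Step 1, $\F$ is not locally constant. As $\MS(\F)$ is Lagrangian, it is the union of the zero section and some of the $\Lambda'_S$. Among these, choose $S$ of maximal dimension. By (B) there are points $a_0\in S$ arbitrarily near $0$ such that $q$ is nondegenerate on $T_{a_0}S$.

Let $\zeta$ be the covector $du$ at $(a_0,0)$. By (1.2.1), $\zeta\in\Lambda'_{S'}$ if and only if $a_0\in\overline{S'}$. Hence $\MS(\F)=\Lambda'_S$ near $\zeta$.

For $a$ near $a_0$, the function $x\mapsto q(x-a)$ on $S$ has a unique critical point near $a_0$. Let $\theta(a)$ be the critical value. Near $\zeta$, the set $\Lambda'_S$ is the conormal bundle of the smooth hypersurface $H:=\{u=\theta(a)\}$. By \cite[Prop.\,6.6.1]{KS}, $\F$ is isomorphic, in the derived category microlocalized at $\zeta$, to a constant complex $M_H$ on $H$. Here $M\ne0$, since $\zeta\in\MS(\F)$. The stalk of $\varphi$ at $a_0$ factors through this category, so
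$$(\varphi\F)_{a_0}\cong M\otimes\bigl(\R\Gamma_{\{{\rm Re}\,\theta\ge0\}}\C\bigr)_{a_0}.$$
The function $\theta$ vanishes to second order along $S$. Its quadratic part at $a_0$ is the restriction of $q$ to the $q$-orthogonal complement of $T_{a_0}S$, which is nondegenerate. By the Morse--Bott lemma the second factor is one-dimensional. This proves Step 3.
\smallskip

Now let $\F\subset R(P)$ be a subobject of the germ. By Proposition 1.3(c), $P':=\varphi\F$ is a subobject of $P$, and $R(P')\subset R(P)$ has the same image under $\varphi$ as $\F$. So $\varphi$ kills $(\F+R(P'))/(\F\cap R(P'))$, and Step 3 gives $\F=R(P')$. Thus $R$ and $\varphi$ are inverse bijections between subobjects of $P$ and subobjects of $R(P)$.

Finally, every local subsystem on $Y\setminus\Delta$ extends to a subobject of $R(P)$: take the image of its perverse extension by zero. The extension is unique by Step 2. \qed

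\hd{2.2. Proof of Theorem 1.} Let $j:X\setminus Z\to X$ and $i:Z\to X$ be the inclusions. Put
$$\M:=\OO_X(*Z)f^{-\al},\qquad K:=\DR(\M)=\R j_*L[n],$$
where $L$ has rank one and finite monodromy. Take the stratification in 1.1 compatible with $Z$ and satisfying Thom's $a_f$ condition. By the monodromy theorem, the eigenvalues on $\psi_qK$ are roots of unity. So every irrational $\gamma$ satisfies (C).

Let $K_1:=j_{!*}L[n]$, which is simple as a germ. If $\al\notin\Z$, put $K':=K_1$. If $\al\in\Z$, let $K'\subset K$ be the inverse image of
$${\rm IC}_Z\subset K/K_1=i_*i^!\C_X[n+1].$$
Put $K'':=K/K'$, and let $\M'$, $\M''$ be the corresponding $\D$-modules. Let $\Nc$ be the image of $\D_Xf^{-\al}$ in $\M''$.

Every nonzero subobject of $K$ contains $K_1$. For $\al\in\Z_{>0}$, the module $\D_Xf^{-\al}$ equals $\M$ at general points of $Z$, so it contains $\M'$. For $\al\in\Z_{\le0}$ it equals $\OO_X$. Hence
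$$\ell(\D_{X,0}f^{-\al})=\ell(\Nc_0)+r_f\delt_\al+1.\leqno(2.2.1)$$

\hd{Proposition 2.2.} {\it There is a $\pi$-equivariant isomorphism $\Phi(K'')\cong\G_{f,y}^{(\al)}/N\G_{f,y}^{(\al)}$ sending the class of $f^{-\al}\omega$ to that of $[\omega/df]_\al$.}

\medskip\noindent{\it Proof.} The complex $i^*K_1[-1]$ is perverse \cite[4.1.12]{BBD}. By (1.4.1), $H^k(F_0,K_1\otimes\Lc_y)=0$ for $k\ge0$. Since $K/K_1$ is supported on $Z$, we get
$$\Phi(K/K_1)=H^0(F_0,K\otimes\Lc_y)=\varinjlim H^n(U\setminus Z,L\otimes\Lc_y).$$
Here $U=B'\cap f^{-1}(D)$, with $B'$ an open ball slightly larger than $\Bb$ and $D$ a small disk. The last equality uses the transversality of $Q_y$.

By transversality and the $a_f$ condition, $f$ makes $(U\setminus Z,\,Q_y\cap U\setminus Z)$ a locally trivial family of pairs over $D^*$. Its fibers are Stein of dimension $n-1$ and have the same twisted cohomology as $F_t$. Let $\Hc$ be the local system of the $H^{n-1}(F_t,\Lc_y)$, and write $L=f^*L_0$. The Leray spectral sequence gives
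$$\Phi(K/K_1)=H^1(D^*,\Hc\otimes L_0).$$
The class of $f^{-\al}\omega$ corresponds to that of $t^{-\al}dt\otimes[\omega/df]$. We have
$$\nabla(t^{1-\al}\xi)=t^{-\al}dt\otimes(\dd_tt-\al)\xi.$$
So this $H^1$ is the cokernel of $\dd_tt-\al$ on holomorphic sections of the flat bundle. Taking $\al$-components identifies it with the cokernel of $N$ on the space of $\al$-components.

It remains to pass from $\Hc$ to its quotient (3). The functor $H^1(D^*,\cdot\otimes L_0)$ is right exact, so we must divide by the image of $H^1(D^*,L_0)\otimes H^{n-1}(F_0,\Lc_y)$. This group is zero if $\al\notin\Z$.

If $\al\in\Z$, the map is the cup product with $df/f$. It is induced by a morphism of perverse sheaves $\C_Z[n-1]\to i^!\C_X[n+1]$, which is an isomorphism at general points of $Z$. The source has no nonzero quotient supported on a nowhere dense subset of $Z$, and the target has no such subobject. So the image is ${\rm IC}_Z$. By (1.4.1), the cokernel on cohomology is $\Phi(K'')$.

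All these maps are compatible with small variations of $y$, so they are $\pi$-equivariant. \qed
\medskip

By Lemma 1.4 with $W=F_0$, the subrepresentation $\Phi(\DR\,\Nc)\subset\Phi(K'')$ is spanned by the classes of the $f^{-\al}\omega$. By Proposition 2.2 it is $E_{f,y,\al}$. Theorem 2 gives $\ell(\Nc_0)=\nut_{f,\al}$, and (5) follows from (2.2.1).

Assume now that $f$ has an isolated singularity. Since $H^n(F_0,\Lc_y)=0$, the vanishing cycle sequence identifies (3) with the usual Milnor cohomology tensored with $\Lc_{y,0}$. So $\pi$ acts through $\chi$. The component $[\omega/df]_\al$ depends only on a finite jet of $\omega$ at $0$, and every jet occurs. The space ${\rm Gr}_V^\al\widetilde\Hc''_f$ is the space of $\al$-components of $\widetilde\Hc''_f$ by \cite[(1.1.4)]{Sa22}. Hence $E_{f,y,\al}=E_{f,\al}\otimes\Lc_{y,0}$, which finishes the proof. \qed

\hd{2.3. Proof of Theorem 3(i).} The module $\M''$ is supported on $\bigcup_iC_i$. So each composition factor of $\DR(\Nc)$ is either $\C_{\{0\}}$ or the intersection complex of a rank one local system on some $C_i\setminus\{0\}$.

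The number of factors with support $C_i$ is the generic rank of $\Nc$ along $C_i$. Near a point of $C_i\setminus\{0\}$, Kashiwara's equivalence is given by the top relative de Rham cohomology along the slices. It sends $\M''$ to a flat bundle. By noncharacteristic restriction and the isolated case of Proposition 2.2, the fibers of this bundle are the $\G_{h_z}^{(\al)}/N\G_{h_z}^{(\al)}$. Integrating by parts along the slices, we see that $\Nc$ corresponds to the $\D_{C_i}$-submodule generated by the classes of $f^{-\al}\omega$, with $\omega$ a relative $(n-1)$-form. The values of these classes at $z$ span $E_{h_z,\al}$. So the rank is $\nut^{(i)}_{f,\al}$.

We have $\Phi(\C_{\{0\}})=\chi$. It remains to show that $\chi(T)$ is not an eigenvalue of $T$ on $\Phi(P)$ when $P$ is one of the other simple objects. By (A), $q$ is finite on $C_i$. So $q_*P$ is a direct sum of intersection complexes of rank one local systems $v^c$ on a punctured disk with coordinate $v$. Moreover $\Phi(P)$ is the cohomology of $q_*P$ twisted by $(v-u)^\gamma$.

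A summand with $c\in\Z$ contributes $0$. A summand with $c\notin\Z$ contributes a line with the regularized period
$$\int_0^uv^c(v-u)^\gamma dv={\rm const}\cdot u^{c+\gamma+1}.$$
Since $\chi$ has period $u^\gamma$, the eigenvalue of $T$ on this line differs from $\chi(T)$. Now (6) follows from the exactness of $\Phi$ and (2.2.1). \qed

\hd{2.4. Proof of Theorem 3(ii).} Near a point of $C_i\setminus\{0\}$, the Euler field gives coordinates in which $f$ is a unit times $h_i$. Hence $\nut^{(i)}_{f,\al}=\dim E_{h_i,\al}$.

For a perverse germ $P$, put $b^k(P):=\dim\Hc^k(P)_0$, and let $\kappa(P)$ be the multiplicity of $\C_{\{0\}}$ in $P$. The functor $\Hc^0(\cdot)_0$ is right exact and kills all other simple objects, so $b^0(P)\le\kappa(P)$. We claim that
$$b^0(K'')=\kappa(K'').\leqno(2.4.1)$$

We work on $X=\C^n$, and put $X^*:=X\setminus\{0\}$. Let $G=\C^*$ act with an integral multiple of the weights, chosen so that $L$ is equivariant. The local systems of $K''$ on the orbits $C_i\setminus\{0\}$ then have finite monodromy. So the number of composition factors of $K''$ of the form $\C_{C_i}[1]$ is $\kappa':=\dim H^{-1}(X^*,K'')$. Euler characteristics of stalks give
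$$b^0(K'')-b^{-1}(K'')=\kappa(K'')-\kappa'.$$
It therefore suffices to show that $\Hc^{-1}(K'')_0\to H^{-1}(X^*,K'')$ is surjective.

Consider the equivariant exact sequence $0\to I\to J\to K''\to0$, where $J:=K$ and $I:=K_1$ if $\al\notin\Z$, while $J:=K/K_1$ and $I:={\rm IC}_Z$ if $\al\in\Z$. The costalk of $J$ at $0$ is zero or is concentrated in degree $n-1$. Hence $\Hc^{-1}(J)_0=H^{-1}(X^*,J)$. So it suffices to show that the connecting map
$$\dd:H^{-1}(X^*,K'')\to H^0(X^*,I)$$
is zero. Its source is the lowest cohomology group of $K''|_{X^*}$, so it equals $H_G^{-1}(X^*,K'')$. Thus $\dd$ factors through $H^0_G(X^*,I)$.

Since $G$ has finite stabilizers on $X^*$, we have $H_G^k(X^*,I)=H^{k+1}(X^*/G,\bar I)$; see \cite{BL}. Here $\bar I$ is a possibly zero sum of intersection complexes, with coefficients of finite monodromy, on the weighted projective space $X^*/G$. The generator $c$ of $H^2_G({\rm pt})$ acts as a nonzero multiple of an ample class. The hard Lefschetz theorem \cite[6.2.10]{BBD} gives $H^0_G(X^*,I)=c\,H^{-2}_G(X^*,I)$. Multiples of $c$ vanish in ordinary cohomology, so $\dd=0$. This proves (2.4.1).

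Let $E$ be the image of $\Hc^0\DR(\Nc)_0$ in $\Hc^0(K'')_0$. By right exactness,
$$\kappa(K'')=b^0(K'')=\dim E+b^0(\DR(\M''/\Nc))\le\kappa(\DR\,\Nc)+\kappa(\DR(\M''/\Nc)).$$
The two ends are equal, and the inequality holds term by term. Hence $\dim E=\kappa(\DR\,\Nc)=\nut^{\,0}_{f,\al}$.

Finally, $\Hc^0(K'')_0=\Hc^0(K)_0=H^n(X\setminus Z,L)$, and $E$ is spanned by the classes of the $f^{-\al}\omega$. The monodromy of $f$ has finite order. So the Leray argument of Proposition 2.2, without the twist, identifies $E$ with the space of the $[\omega/df]_\al$ in the Milnor cohomology. By homogeneity, $[\omega/df]_\al$ is the class given by the part of $\omega$ of weighted degree $\al$. \qed

\hd{2.5. Proof of Corollary 1.} We subtract (6) for $\al-1$ from (6) for $\al$. Since $h_i$ is weighted homogeneous, $\dim E_{h_i,\al}-\dim E_{h_i,\al-1}=n_{h_i,\al}$ by \cite[(4)]{Sa22}.

The space in Theorem 3(ii) is the member $P^{[n-\al]}$ of the pole order filtration on the $e^{-2\pi i\al}$-eigenspace of $H^{n-1}(f^{-1}(1),\C)$. Under our hypotheses the pole order spectral sequence degenerates at $E_2$, and ${\rm Gr}_P^{[n-\al]}$ of this eigenspace is $M^{(2)}_{d\al}$, by \cite[Prop.\,1 and Thm.\,2]{Sa16}. The assertion follows. \qed

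\sect{3. Examples and Remarks}
In this section we exhibit composition factors which the untwisted lattice does not see, and we prove Theorem 4. We use the standard fact that, for $\al\notin\Z$ and $\lambda=e^{-2\pi i\al}$, the sheaf $K''$ is the cokernel of $N$ on $\psi_{f,\lambda}\C_X[n]$.

\hd{3.1. Example I.} Let
$$e:=x_1^4+x_1^2x_2^2+zx_2^4.$$
Its critical locus $C$ is the $z$-axis. Blowing up $C$ gives a normal crossing divisor, whose exceptional component $\mathbb P^1\times C$ has multiplicity $4$. So $N=0$ on $\psi_{e,-1}$, and $\psi_{e,-1}$ is the direct image of the anti-invariant part of the shifted constant sheaf on the double cover
$$\eta^2=s^4+s^2+z$$
of $\mathbb P^1\times C$. This is a family of elliptic curves with an irreducible nodal fiber at $z=0$. Hence $\psi_{e,-1}={\rm IC}_C(V)$, where $V$ has rank two and nontrivial unipotent monodromy. This germ has length $3$, and its $\Hc^0$ vanishes.

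The form $dx_1dx_2/de$ corresponds to a constant multiple of $ds/\eta$. Its periods are spanned by
$$A(z):={}_2F_1(\tfrac14,\tfrac34;1;4z)\quad\text{and}\quad A(z)\log z+A_1(z),\leqno(3.1.1)$$
with $A_1$ holomorphic. For $\al=\frac12$ it follows that $\Nc$ has generic rank two, so $\Nc=\M''$. Thus $\ell(\D_{X,0}e^{-1/2})=4$, with $\nut^{(1)}_{e,1/2}=2$ and $\nut^{\,0}_{e,1/2}=1$. Yet $-1$ is not an eigenvalue on $H^2$ of the Milnor fiber at $0$.

\hd{3.2. Example II: proof of Theorem 4.} Put $m:=x_3^4x_4^4$ and $\al:=\frac{97}{126}$. For $b\in\C\{z\}$ define
$$f_b:=e+x_3^7+x_4^9+b\,x_2^2x_3^2x_4^2-\tfrac12b^2(A'/A)\,m.$$
We take $f:=f_1$ and $f':=f_z$.

Give $x_1,\dots,x_4,z$ the weights $(w_i)=(\frac14,\frac14,\frac17,\frac19,0)$. Then $f_0$ has weight $1$, and the last two terms of $f_b$ have weights $1+\frac1{126}$ and $1+\frac2{126}$. Near $z\ne0$, the substitution $x_i\mapsto z^{126w_i}x_i$ turns $f_1$ into $z^{126}f_z$. This proves (a).

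\smallskip\noindent{\it Topology.} The five partial derivatives of $f_0$ vanish simultaneously only on the $z$-axis $C$. Let $\rho$ be a weighted norm of weight $1$ in $x_1,\dots,x_4$, and let $F:=f_0+\sigma(f_b-f_0)$ with $\sigma\in[0,1]$. Near $0$ we have
$$\Theta:=\textstyle\sum_{i=1}^5\rho^{2w_i}|\dd_iF|^2\ge{\rm const}\cdot\rho^2.$$
In particular the critical locus of $f_b$ is $C$. Kuo's vector field
$$\dd_\sigma-(f_b-f_0)\,\Theta^{-1}\textstyle\sum_i\rho^{2w_i}\,\overline{\dd_iF}\,\dd_i$$
kills $F$, and its $i$-th coefficient is $O(\rho^{w_i+1/126})$. So it has a continuous flow fixing $C$, and each $f_b$ is topologically right equivalent to $f_0$.

We have $\al+1=\frac12+\frac{80}{63}$, and $\frac{80}{63}$ is the weight of $m\,dx_3dx_4$. The monodromy eigenvalues of $e$ have order dividing $4$. Those of $x_3^7+x_4^9$ are simple and have order dividing $63$. By the Thom--Sebastiani theorem \cite{Ma01} and 3.1, we get $\psi_{f_b,\lambda}\cong{\rm IC}_C(V)$ with $N=0$. This proves (b).

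It also shows that $\M''$ corresponds, under Kashiwara's equivalence, to a torsion-free $\D_C$-module $\V$ of generic rank two. As in 2.3, $\Nc$ corresponds to the submodule generated by the classes $[hf_b^{-\al}\omega_0]$, where $\omega_0:=dx_1\cdots dx_4$ and $h\in\OO_{X,0}$. As $\V$ has no torsion, these classes are determined by their periods for $z\ne0$.

\smallskip\noindent{\it Periods.} Fix a small $z\ne0$, and let $\Gamma$ be a compact twisted $4$-cycle in the complement of $\{f_0=0\}$ in the slice. Shrink it by a weighted dilation until $|f_b-f_0|<|f_0|$ on it. It is then also a cycle for $f_b$, and we may expand $f_b^{-\al}$ binomially and integrate term by term. Homogeneous top forms of nonzero weight are exact, so only the terms of weight zero contribute. Put
$$I(z):=\int_\Gamma mf_0^{-\al-1}\omega_0,\qquad\text{so that}\qquad I'(z)=-(\al+1)\int_\Gamma x_2^4\,mf_0^{-\al-2}\omega_0.$$
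By Thom--Sebastiani for periods, $I$ runs through the span of the functions (3.1.1) as $\Gamma$ varies. Their Wronskian is nonzero, and the two integrals are unchanged if $f_0$ is replaced by $f_b$. So these cycles span the dual of the two-dimensional fiber of $\V$.

The form $f_0^{-\al}\omega_0$ has weight $-\frac2{126}$, and each $x_i$ has weight at least $\frac19$. Hence $[hf_b^{-\al}\omega_0]=h(0,z)[f_b^{-\al}\omega_0]$. Exactly two terms of the expansion have weight zero, and they give
$$\begin{aligned}\int_\Gamma f_b^{-\al}\omega_0&=\frac{\al(\al+1)}2\,b^2\int_\Gamma x_2^4\,mf_0^{-\al-2}\omega_0+\frac\al2\,b^2\,\frac{A'}A\,I\\&=-\frac\al2\,b^2A\cdot(I/A)'.\end{aligned}$$
By (3.1.1), all these periods are constant multiples of the single function $b^2A\,(z^{-1}+(A_1/A)')$, which is $b^2z^{-1}$ times a unit.

So $[f_b^{-\al}\omega_0]$ is this function times a nonzero single-valued flat section. The module which it generates is isomorphic to $\D_{C,0}\cdot b^2z^{-1}\subset\C\{z\}[z^{-1}]$. This has length $2$ for $b=1$ and length $1$ for $b=z$. Now (c) follows from (2.2.1). \qed

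\hd{3.3. Example III.} The description of $\nut^{\,0}_{f,\al}$ in Theorem 3(ii) does not extend to homogeneous polynomials with larger critical locus. Let
$$f=x_1(x_1x_2-x_3x_4),$$
whose critical locus has dimension two. The module $\D_{X,0}f^{-2}$ contains $(x_1x_2-x_3x_4)^{-2}$. By (2) it therefore has a composition factor supported at $0$. On the other hand, $\C^4\setminus Z\cong(\C^*)^2\times\C^2$, so $H^3(f^{-1}(1),\C)$ has no invariant part.

\hd{3.4. Other generators.} Let $\M$ be any regular holonomic $\D_X$-module, and choose $q,\gamma$ for $\DR(\M)$. For a section $m$ defined near $\Bb$, let $E(m)\subset\Phi(\DR\,\M)$ be the span of the classes of $m\omega$, with $\omega\in\Gamma(\Bb,\Omega_X^n[g_y^{-1}]g_y^\gamma)$. Lemma 1.4 and Theorem 2 give two statements:
\begin{itemize}
\item $\ell(\D_{X,0}m)$ is the length of the representation $E(m)$ of $\pi$.
\item A section $m'$ belongs to $\D_{X,0}m$ if and only if $E(m')\subset E(m)$.
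\end{itemize}
This applies to $m=f_1^{-\al_1}\cdots f_r^{-\al_r}$ with arbitrary germs $f_k\ne0$ and complex exponents $\al_k$. For $r=1$ it is a version, valid for all singularities, of the pole order descriptions in \cite[Cor.\,3.0.1]{Bi} and \cite[Cor.\,4.1]{Sa22}.

\end{document}
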